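\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\title[Free energies of quivers \& operator counting]{Free energies of non-chiral quivers and operator counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture that the large $N$ saddle point free energy of a non-chiral Chern--Simons quiver is given by the Sasakian volume of its moduli space, together with the finer operator counting conjecture of Gulotta--Herzog--Pufu. The proof applies to quivers that are non-commutative crepant resolutions of three-dimensional cones, toric or not, with arbitrary levels, flavours and trial R-charges. Unequal ranks are allowed, and for these we specify the relevant saddle point. As an application we obtain a single root system formula for the free energy and the volume of all $\mathcal N=3$ affine $ADE$ quivers.
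\end{abstract}

\maketitle

\section{Introduction}
This paper compares two numbers attached to a three-dimensional $\mathcal N=2$ quiver gauge theory with group $\prod_a U(n_aN)$. The first is the large $N$ free energy $\cF$ on the three-sphere, the saddle value of an explicit functional of an eigenvalue density $\rho(x)$ and of imaginary parts $y(x)$. The second is the volume $\Vol$ of the link of the four-dimensional cone of vacua at $N=1$. The AdS/CFT correspondence predicts \cite{HKPT} that
\begin{equation}\label{FV}
\cF=N^{3/2}\sqrt{\frac{2\pi^6}{27\Vol}}.
\end{equation}
Both sides depend on a choice of trial R-charges. Martelli--Sparks \cite{MS} and Jafferis--Klebanov--Pufu--Safdi \cite{JKPS} proposed that (\ref{FV}) holds for every such choice, so that maximizing $\cF$ is the same as minimizing the volume. Gulotta, Herzog and Pufu \cite{GHP1,GHP2} further conjectured that $\rho$ and $y$ themselves count operators in the chiral ring.

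The analogue of (\ref{FV}) for four-dimensional gauge theories is due to Butti--Zaffaroni \cite{BZ} in the toric case and to Eager \cite{Eager} for non-commutative crepant resolutions. In three dimensions the conjectures have been verified one family at a time, by solving for $\rho$ on each of the intervals on which it is linear. Known cases include necklace quivers and several flavoured theories \cite{GHP1,GHP2}, infinite toric families \cite{AF}, and $\mathcal N=3$ quivers of type $\widehat D$ \cite{GAH,CHJ,CJ}. Further free energies for unequal ranks were computed in \cite{JR,AFMN}, and a chiral example was recently treated in \cite{CKKS}. We know of no earlier general proof.

We prove both conjectures for non-chiral quivers, in the setting of non-commutative crepant resolutions (theorem \ref{main}). The moduli spaces of quiver representations are non-compact quotients, and their equivariant volumes are Laplace transforms of a Duistermaat--Heckman function $J$. By computing the class of the diagonal we show that
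$$\Omega(\nabla J,\nabla J)=2J,$$
where $\Omega$ is the quadratic form that governs the interaction between eigenvalues. This equation forces $\nabla J$ to solve the saddle point problem on all intervals at once. For unequal ranks the eigenvalues at a node split into branches, which we construct from filtrations of a general representation.

For the $\mathcal N=3$ quiver of a finite group $\Gamma\subset SU(2)$, with levels $k_a=\alpha_a\cdot p$, the outcome is
$$\frac{\Vol(S^7)}{\Vol}=|\Gamma|^2\;p\cdot\Big(\sum_{\alpha>0}|\alpha\cdot p|\;\alpha\otimes\alpha\Big)^{-1}p .$$
This covers the exceptional quivers, and answers the question in \cite[\S7]{CHJ} about a group theoretic form of the volume.

As in the papers where the conjectures were formulated, we start from the large $N$ functional. Its derivation from the finite $N$ integral is not addressed here. For equal ranks, which is the setting of the original conjectures, the functional is considered on its usual domain and the saddle point is unique. For unequal ranks the stationarity equations alone have spurious solutions (see section \ref{comparison}), so our statement includes the choice of a domain, on which the density is again unique.

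\subsection{Organization}
Section \ref{setup} describes the quivers, the volume and the functional. Section \ref{volumes} studies the function $J$, and section \ref{branches} constructs the branches. The conjectures are proved in section \ref{proof}, and the $ADE$ quivers are worked out in section \ref{ade}. A technical result needed for unequal ranks is proved in appendix \ref{appendix}.

\subsection{Notation}
$$\begin{array}{cl}
Q_0,\ Q_1 & \text{vertices and arrows of the quiver; } e \text{ goes from } e^- \text{ to } e^+\\[2pt]
\Theta & \{\theta\in\R^{Q_0}:\theta\cdot n=0\},\text{ where } n=(n_a) \text{ is the vector of ranks}\\[2pt]
\Lambda,\ \Lambda^* & \R\oplus\Theta \text{ and its dual } \R\oplus(\R^{Q_0}/\R n),\text{ with pairing }\langle\,,\rangle\\[2pt]
y,\ Y & y=(y_{ai}),\ a\in Q_0,\ 1\le i\le n_a,\text{ and its traces } Y_a=\sum_i y_{ai}\\[2pt]
\Sigma^\circ,\ \Sigma^\vee & \text{the interior and the dual of a cone }\Sigma\\[2pt]
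t_+ & \max(t,0)
\end{array}$$

\section{The large $N$ functional for non-chiral quivers}\label{setup}

\subsection{Quivers}
Let $Q$ be a finite quiver, $W$ a potential whose terms have length at least three, and $A=\C Q/(\partial_eW)$. We fix real R-charges $R_e>0$ for which $W$ is homogeneous of degree $2$, and assume the following.
\begin{enumerate}
\item[(A1)] $Q$ is \emph{non-chiral}: there are as many arrows $a\to b$ as $b\to a$.
\item[(A2)] $A$ is \emph{Calabi--Yau}: for modules $V,V'$, the groups $\Ext^i_A(V,V')$ are computed by the standard complex $C^\bullet(V,V')$ with terms
\begin{gather*}
C^0=C^3=\bigoplus_a\Hom(V_a,V'_a),\\
C^1=\bigoplus_e\Hom(V_{e^-},V'_{e^+}),\qquad C^2=\bigoplus_e\Hom(V_{e^+},V'_{e^-}).
\end{gather*}
\item[(A3)] $A$ is a \emph{non-commutative crepant resolution}: its centre $S$ is a finitely generated normal Gorenstein domain of dimension three, $A$ is Cohen--Macaulay over $S$, and $A=\End_S(\bigoplus_aM_a)$ with $M_a$ reflexive of rank $n_a$. We take $M_0=S$ for some vertex $0$.
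\item[(A4)] The \emph{long-range forces cancel}: with $c_e=R_e-1$, we have for all $a$
$$2n_a+\sum_{e^+=a}c_en_{e^-}+\sum_{e^-=a}c_en_{e^+}=0 .$$
\end{enumerate}
Conditions (A1) and (A4) are the usual ones under which the functional is derived \cite[\S2.1]{GHP2}. The differentials in (A2) are homogeneous once the weights of $C^0,\dots,C^3$ are shifted by $0$, $R_e$, $2-R_e$ and $2$. The complex $C^\bullet(V,V')$ is dual to $C^{3-\bullet}(V',V)$, with weight $w$ paired to weight $2-w$.

\subsection{The chiral ring}
Put $G=\prod_aGL(n_a)$. Over each smooth point of $\Spec S$ there is one simple $A$-module, and it has dimension vector $n$. Let $Z$ be the closure of these modules in the space of $n$-dimensional representations of $Q$. It is irreducible of dimension $\dim G+2$. The centre acts on its points by scalars, which gives a map $Z\to\Spec S$.

Let $\widetilde Z$ be the normalization. For integral $\theta\in\Theta$, let $\cR_\theta\subset\C[\widetilde Z]$ be the space of semi-invariants with character $\prod_a(\det g_a)^{\theta_a}$. The ring $\cR=\bigoplus\cR_\theta$ is a finitely generated domain. An element $s\in\cR_\theta$ of R-charge $r$ has degree $\deg s=(r,\theta)\in\Lambda$. These degrees span a polyhedral cone $\Sigma$, which is pointed because $R_e>0$.

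The levels and the flavours enter through the charges of the two basic monopole operators \cite[\S2.2]{GHP2}. Let their R-charges be $\Delta_\pm\in\R$ and their gauge charges be $-\theta_\pm$, with $\theta_\pm\in\Theta$ integral. Without flavours we have $\theta_\pm=\mp k$, where $k$ is the vector of levels, and $\Delta_-=-\Delta_+$. Write
$$E(x)=(-\Delta(x),\theta(x))=|x|\,(-\Delta_\pm,\theta_\pm)\qquad\text{for }\pm x\ge0 .$$
As a graded vector space the chiral ring at $N=1$ is $\bigoplus_{m\in\Z}\cR_{\theta(m)}$, where the $m$-th summand has its R-charges raised by $\Delta(m)$. We require all non-constant operators to have positive R-charge, which means that
\begin{equation}\label{positive}E(\pm1)\notin\Sigma .\end{equation}
Following \cite{MSY} and \cite[(3.14)]{GHP2}, the Sasakian volume is
\begin{equation}\label{vol}
\Vol=\frac{\pi^4}{48}\lim_{t\to0^+}t^4\sum_{m\in\Z}e^{-t\Delta(m)}\chi_{\theta(m)}(t),\qquad \chi_\theta(t)=\operatorname{tr}\big(e^{-tR}\,|\,\cR_\theta\big).
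\end{equation}
Normalizing $Z$ does not affect this limit. Indeed, $Z$ is smooth over the smooth locus of $\Spec S$, so a non-zero homogeneous element of $S$ multiplies $\C[\widetilde Z]$ into $\C[Z]$.

\subsection{The functional}
At large $N$ the eigenvalues at the node $a$ lie on $n_a$ branches $N^{1/2}x+\sqrt{-1}\,y_{ai}(x)$, each with density $\rho(x)$. Put $b(t)=t(t-1)(t-2)$, and let $\phi$ be any function with
$$\phi=b\ \text{ on }[0,2],\qquad \phi(2-t)=-\phi(t).$$
Define $w_{eij}(y)=R_e+y_{e^+i}-y_{e^-j}$ and
$$f(y)=\frac13\sum_{e,i,j}\phi\big(w_{eij}(y)\big)+\frac13\sum_{a,i,j}\phi(2+y_{ai}-y_{aj}).$$
The free energy functional is
\begin{equation}\label{functional}
\cF[\rho,y]=2\pi N^{3/2}\int\Big(\rho\,\big(\Delta(x)-\theta(x)\cdot Y\big)+\tfrac12\rho^2f(y)\Big)dx ,
\end{equation}
where $\rho\ge0$ and $\int\rho=1$. If all $n_a=1$ this is \cite[(2.10)]{GHP2}, and it is used on the polytope $0\le w_e\le2$. For unequal ranks the arguments of $\phi$ do leave $[0,2]$. The choice
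$$\phi(t)=b(t)+6\sum_{j\ge0}(j+1)\big((-t-j)_+-(t-2-j)_+\big),$$
with corners at the poles and zeros of the one-loop determinant, gives \cite[(2.4)]{CHJ} for $\mathcal N=3$ quivers. Our results hold for every choice of $\phi$.

Introduce a multiplier $\mu>0$ for the constraint $\int\rho=1$, and put
$$D(x)=(\mu,0)+E(x),\qquad L_D(\rho,y)=\rho\,\langle(1,Y),D\rangle-\tfrac12\rho^2f(y).$$
Then $\cF=2\pi N^{3/2}\big(\mu-\int L_{D(x)}\,dx\big)$. Given a domain $\cD$ for $y$, we call $(\rho,y)\in[0,\infty)\times\cD$ a \emph{saddle point} of $L_D$ if
\begin{equation}\label{saddle}
L_D(\rho',y)\le L_D(\rho,y)\le L_D(\rho,y')\qquad\text{for all }\rho'\ge0,\ y'\in\cD .
\end{equation}
For equal ranks $L_D$ will turn out to be concave in $\rho$ and convex in $y$. In that case (\ref{saddle}) is equivalent to the Euler--Lagrange equations, with non-negative multipliers for the inequalities that are saturated.

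\subsection{Basic example}
The conifold quiver has two vertices and two arrows in each direction. Take $R_e=\frac12$ and $u=y_1-y_0$, so that $f=\frac12-2u^2$ on $|u|\le\frac12$. There are $(i+1)(j+1)$ monomials of degree $(r,\theta)=(\frac{i+j}2,\,i-j)$. Their asymptotic density on $\Sigma=\{r\ge|\theta|/2\}$ is therefore $J=r^2-\theta^2/4$. The saddle point of $L_D$ is $(\rho,\rho u)=(2r,-\theta/2)$, which is $\nabla J$. For levels $(k,-k)$ and $\Delta_\pm=0$ we get $\rho=2\mu$ on $|x|<2\mu/k$. Hence $\mu^2=k/8$, and we recover the ABJM value $\cF=\frac\pi3\sqrt{2k}\,N^{3/2}$.

\section{Equivariant volumes of the moduli spaces}\label{volumes}

\subsection{Localization}
The hyperplanes $\theta\cdot d=0$, for dimension vectors $0<d<n$, divide $\Theta$ into chambers. Fix a chamber $\mathfrak c$. Let $\cM$ be the quotient of the locus in $Z$ that is stable for $\theta\in\mathfrak c$, in the sense of \cite{King}. Since $n_0=1$ it carries a universal module $\cV=\bigoplus\cV_a$ with $\cV_0=\cO$. We use the following result of Van den Bergh \cite[Theorem 6.3.1]{VdB}, which extends \cite{BKR}.

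\begin{theorem}[Van den Bergh]\label{vdb}
The map $\cM\to\Spec S$ is a projective crepant resolution, and $R\Gamma(\cV\otimes-)$ is an $S$-linear equivalence $D^b(\operatorname{coh}\cM)\to D^b(\operatorname{mod}A)$.
\end{theorem}

Put $\cL_\theta=\bigotimes(\det\cV_a)^{\theta_a}$. For integral $\theta\in\overline{\mathfrak c}$, a power of $\cL_\theta$ is the pull-back of an ample bundle along the projective birational map $\cM\to\widetilde Z\git_\theta G$, whose target is normal. Hence every section of $\cL_\theta$ has a power that is regular on $\widetilde Z$, and normality gives $H^0(\cL_\theta)=\cR_\theta$. The higher cohomology vanishes by the relative Kawamata--Viehweg theorem. Since $\cM$ is proper and birational over an affine variety, $\cR_\theta\ne0$. This holds for all integral $\theta$, so $(1,0)\in\Sigma^\circ$.

Let $T\subset(\C^*)^{Q_1}$ be the smallest subtorus whose real cocharacter space contains $\xi=(R_e)$. It acts on $\cM$ and $\cV$. Its fixed components $F$ lie in the fibre $\cM_0$ over the vertex of $\Spec S$, so they are compact. We restrict equivariant classes to the fixed locus and evaluate them at $\xi$. They then lie in the algebra $H=\bigoplus_FH^*(F,\R)$, on which we have the integral
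$$\int_{\cM}\gamma=\sum_F\int_F\frac{\gamma}{e(\nu_F)} .$$
Here $\nu_F$ is the normal bundle. Our sign convention is that $\partial/\partial z$ has weight $r$ if the function $z$ has R-charge $r$. Define
$$\kappa:\Lambda\to H,\qquad\kappa(r,\theta)=r+c_1^T(\cL_\theta),$$
and let $h_F(D)\in\R$ be the component of $\kappa(D)$ in $H^0(F)$. If a homogeneous $s\in\cR$ does not vanish identically on $F$, then $h_F(\deg s)=0$. The holomorphic Lefschetz formula gives
\begin{equation}\label{lefschetz}
\chi_\theta(t)=t^{-3}\int_{\cM}e^{t\kappa(0,\theta)}\prod_{i=1}^3\frac{tx_i}{1-e^{-tx_i}}\qquad(\theta\in\overline{\mathfrak c}),
\end{equation}
where the $x_i$ are the equivariant Chern roots of the tangent bundle. In particular $\int_{\cM}1>0$, because $\cR_0=S$ has dimension three.

\subsection{The class of the diagonal}
Consider the polynomial
\begin{multline}\label{omega}
\omega(y,y')=\frac16\sum_{a,i,j}\Big((1+y'_{ai}-y_{aj})^3+(1+y_{ai}-y'_{aj})^3\Big)\\
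+\frac16\sum_{e,i,j}\Big((c_e+y'_{e^+i}-y_{e^-j})^3+(c_e+y_{e^+i}-y'_{e^-j})^3\Big).
\end{multline}
Its cubic terms cancel by (A1), and the coefficients of $y_{ai}^2$ and $y_{ai}'^2$ vanish by (A4). What remains is
\begin{multline}\label{Omega}
\frac13\Big(\sum_an_a^2+\sum_ec_e^3n_{e^+}n_{e^-}\Big)
+\frac12\sum_ec_e^2\big(n_{e^-}(Y+Y')_{e^+}-n_{e^+}(Y+Y')_{e^-}\big)\\
-2\sum_aY_aY'_a-\sum_ec_e\big(Y'_{e^+}Y_{e^-}+Y_{e^+}Y'_{e^-}\big).
\end{multline}
By (A1) and (A4) again, this is unchanged by $Y\mapsto Y+n$. It therefore equals $\Omega((1,Y),(1,Y'))$ for a symmetric bilinear form $\Omega$ on $\Lambda^*$, which we also view as a map $\Lambda^*\to\Lambda$.

Write $f_b$ for the function $f$ with $\phi$ replaced by $b$. We have $b(t)=(t-1)^3-(t-1)$, and the terms $t-1$ add up to zero by (A1) and (A4). Hence
\begin{equation}\label{fb}f_b(y)=\omega(y,y)=\Omega\big((1,Y),(1,Y)\big).\end{equation}
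Finally define $\kappa^\dagger:H\to\Lambda^*$ by $\langle\kappa^\dagger\gamma,D\rangle=\int_{\cM}\gamma\,\kappa(D)$.

\begin{lemma}\label{diagonal}
\begin{enumerate}
\item[(a)] For $\gamma,\gamma'\in H$ we have $\Omega(\kappa^\dagger\gamma,\kappa^\dagger\gamma')=\int_{\cM}\gamma\gamma'$.
\item[(b)] We have $\dim\cM_0\le1$. One fixed component $F_0$ has only positive normal weights. All the others are points with exactly one negative weight.
\item[(c)] $\Omega$ is negative definite on the hyperplane $\{(0,Y)\}\subset\Lambda^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Form the complex $C^\bullet$ on $\cM\times\cM$ from the two pull-backs of $\cV$. By theorem \ref{vdb} it is exact off the diagonal. The diagonal has codimension three, so by the acyclicity lemma \cite{PS} the complex resolves its last cokernel. The fibre of that cokernel at $(V,V')$ is $\Hom(V',V)^*$. Thus the cokernel is locally cyclic, and its scheme-theoretic support is the locus where the two families are isomorphic. It is therefore a line bundle on the diagonal.

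Consequently the equivariant Chern character of $C^\bullet$ starts in degree three, with minus the class of the diagonal. This leading term does not change if all four shifts are lowered by $1$. Doing so, we find that the class of the diagonal is (\ref{omega}), with $y$ and $y'$ the Chern roots of the two copies of $\cV$. In other words it is $(\kappa\otimes\kappa)(\Omega)\in H\otimes H$. Convolution with the diagonal is the identity, so
$$\gamma=\kappa\big(\Omega(\kappa^\dagger\gamma)\big)\qquad\text{for all }\gamma\in H.$$
This proves (a), and shows that $\kappa$ is surjective.

(b) Suppose that $\cM_0$ has a component $B$ of dimension two. Then $\int_B\kappa(D)=0$ for all $D$, for reasons of degree. By surjectivity $[B]=0$ in $H$. This contradicts $\int_B\kappa(0,\theta)^2>0$ for $\theta\in\mathfrak c$.

Every point of $\cM$ has a limit under the contracting flow of $\xi$. Hence exactly one component $F_0$ has an open attracting set. The repelling set of any $F$ lies in $\cM_0$, so $\dim F$ plus the number of negative weights is at most one. This proves (b).

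(c) Let $K$ be a finite-dimensional module supported at the vertex. Under theorem \ref{vdb} it corresponds to a complex $\Psi K$ supported on $\cM_0$. If $z_K$ is the one-cycle of this complex, Riemann--Roch gives $\dim K_a=n_a\chi(\Psi K)+c_1(\cV_a)\cdot z_K$, and so
\begin{equation}\label{RR}\theta\cdot\dim K=\cL_\theta\cdot z_K .\end{equation}
If $\kappa(r,\theta)=0$, then $\cL_\theta$ has degree zero on each curve in $\cM_0$. Applying (\ref{RR}) to the one-dimensional modules gives $\theta=0$, and then $r=0$. So $\kappa$ is bijective, and $\Omega$ is inverse to the form $\int_{\cM}\kappa(D)\kappa(D')$.

By (b) this form has exactly one positive direction. Indeed $F_0$ contributes a positive line or a hyperbolic plane, and every other $F$ contributes a negative line. The vector $(1,0)$ has square $\int_{\cM}1>0$, so $\Omega$ is negative definite on its annihilator.
\end{proof}

\subsection{The Duistermaat--Heckman function}
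By lemma \ref{diagonal}(b), the restriction of $\gamma\in H$ to $F$ has the form $h+\eta$ with $h\in\R$ and $\eta^2=0$. Let $\gamma_+$ be equal to $\gamma$ on the components where $h>0$, and to zero on the others. For $D=(r,\theta)$ with $\theta\in\overline{\mathfrak c}$ put
\begin{equation}\label{J}
J(D)=\frac12\int_{\cM}\big(\kappa(D)_+\big)^2 .
\end{equation}
This is continuous, piecewise quadratic and homogeneous of degree two. Integrating on each component gives
\begin{equation}\label{laplace}
\int_\R e^{-tr}J(r,\theta)\,dr=t^{-3}\int_{\cM}e^{t\kappa(0,\theta)} .
\end{equation}
The right side is the equivariant volume of the non-compact space $\cM$ (compare \cite{PW}), so $J$ is its Duistermaat--Heckman density.

For integral $\theta$, (\ref{lefschetz}) shows that (\ref{laplace}) is the limit of $l^{-3}\chi_{l\theta}(t/l)$. Thus $J(r,\theta)\,dr$ is the limit of the measures $l^{-3}\sum\delta_{R/l}$, where the sum is over a homogeneous basis of $\cR_{l\theta}$. This description does not involve $\mathfrak c$. By homogeneity and continuity, the formulas (\ref{J}) therefore glue to a continuous function $J\ge0$ on $\Lambda$ that vanishes outside $\Sigma^\circ$.

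If $s\in\cR_{\theta'}$ is homogeneous and non-zero, multiplication by $s^l$ embeds $\cR_{l\theta}$ into $\cR_{l(\theta+\theta')}$. It follows in the same way that
\begin{equation}\label{monotone}
J(D+D')\ge J(D)\qquad\text{for all }D'\in\Sigma .
\end{equation}
As $J(1,0)>0$, this shows that $J>0$ on $\Sigma^\circ$.

\begin{lemma}\label{eikonal}
On $\Sigma^\circ$ the function $J$ is continuously differentiable, and
$$\nabla J\in\Sigma^\vee,\qquad\Omega(\nabla J,\nabla J)=2J .$$
\end{lemma}

\begin{proof}
We first work over one closed chamber. A non-zero $s\in\cR$ cannot vanish identically on the open attracting set of $F_0$. So $h_{F_0}\ge0$ on $\Sigma$, and $h_{F_0}>0$ on $\Sigma^\circ$. Thus $F_0$ contributes a polynomial to (\ref{J}), while any other $F$ contributes a multiple of $(h_F)_+^2$. It follows that (\ref{J}) is $C^1$ on $\Sigma^\circ$, with gradient $\kappa^\dagger(\kappa(D)_+)$. Lemma \ref{diagonal}(a) now gives the equation.

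Next let $\mathfrak c,\mathfrak c'$ be adjacent chambers. Let $D=(r,\theta)\in\Sigma^\circ$ with $\theta$ in the relative interior of their common wall, and let $P,P'$ be the two gradients at $D$. We claim that $P=P'$. This is clear if the two stable loci coincide. Otherwise we may assume that $\cM=\cM_{\mathfrak c}$ contains strictly $\theta$-semistable modules. These form a closed $T$-invariant set, which therefore meets $\cM_0$.

Let $K$ be any $\theta$-stable factor of a strictly semistable module in $\cM_0$. As $\dim K$ is not a multiple of $n$, (\ref{RR}) shows that the support of $\Psi K$ contains a curve $\ell$. For $q\in\ell$, the derived fibre at $q$ of the dual of $\Psi K$ is $R\Hom_A(K,\cV_q)$. If $K$ were not a stable factor of $\cV_q$, then $\Ext^0$ and $\Ext^3$ would vanish. Near $q$ the dual of $\Psi K$ would then be a generically exact two-term complex of vector bundles. Its support would be a divisor, contradicting $\dim\cM_0\le1$.

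So $K$ is a stable factor at every point of $\ell$. Since $\cM_0$ contains finitely many curves, only finitely many such $K$ exist. The points of $\ell$ are strictly semistable, so they fall into finitely many S-equivalence classes. Hence $\cL_\theta\cdot\ell=0$ for all $\theta$ on the wall.

The covector $\beta=\kappa^\dagger[\ell]$ sends $(r',\theta')$ to $\cL_{\theta'}\cdot\ell$. It is therefore a non-zero equation of the wall, and $P'=P+c\beta$ for some $c$, by continuity of $J$. Moreover
$$\Omega(P,\beta)=\int_\ell\kappa(D)_+=0 .$$
To see the last equality, note that $\int_\ell\kappa(D)=0$. If $\ell=F_0$, then $\kappa(D)_+=\kappa(D)$ on $\ell$. Otherwise $\kappa(D)$ takes the same value at the two fixed points of the normalization of $\ell$, and then so does $\kappa(D)_+$.

Now $\Omega(P',P')=2J=\Omega(P,P)$ gives $c^2\,\Omega(\beta,\beta)=0$, and $c=0$ by lemma \ref{diagonal}(c). By continuity the gradients agree on the closed wall. The chambers around any point are connected through walls, so $J$ is $C^1$ on $\Sigma^\circ$. Finally $\nabla J\in\Sigma^\vee$ by (\ref{monotone}).
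\end{proof}

We conclude with an analogue of the Zariski decomposition of a divisor on a surface. The inequality (\ref{polar}) in its proof is of the kind studied in \cite{LX}.

\begin{theorem}\label{zariski}
We have $\Omega(P',P')\ge0$ for all $P'\in\Sigma^\vee$. For $D\in\Sigma^\circ$ and $P=\nabla J(D)$ we have
$$D-\Omega(P)\in\Sigma,\qquad\langle P,D-\Omega(P)\rangle=0 .$$
\end{theorem}

\begin{proof}
Let $P'$ be an interior point of $\Sigma^\vee$. On the compact slice $\Sigma\cap\{\langle P',\cdot\rangle=1\}$ the function $J$ attains a positive maximum, at some $D'\in\Sigma^\circ$. There $\nabla J(D')=cP'$, and Euler's identity gives $c=2J(D')$. By lemma \ref{eikonal} we have $c^2\Omega(P',P')=c$, that is, $\Omega(P',P')=1/(2J(D'))$. By homogeneity and continuity,
\begin{equation}\label{polar}
0\le2J(D)\,\Omega(P',P')\le\langle P',D\rangle^2\qquad\text{for all }D\in\Sigma,\ P'\in\Sigma^\vee .
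\end{equation}
For $P=\nabla J(D)$ we have $\langle P,D\rangle=2J(D)=\Omega(P,P)$. This gives the orthogonality, and it gives equality on the right of (\ref{polar}) at $P'=P$. Apply (\ref{polar}) to $P+\epsilon P''$ with $P''\in\Sigma^\vee$, and differentiate at $\epsilon=0^+$. We obtain $\langle P'',D-\Omega(P)\rangle\ge0$, as required.
\end{proof}

\section{Eigenvalue branches and filtrations}\label{branches}
The gradient of $J$ supplies a density $\rho$ and traces $Y$. We still have to find branches $y$ with these traces, and at which $f$ agrees with $f_b$.

\subsection{Admissible configurations}
A vector $y$ gives the weight $w_{eij}(y)$ to the $(i,j)$ entry of the arrow $e$, and the weight $y_{ai}-y_{aj}$ to the $(i,j)$ entry of an endomorphism at $a$. Let $Z_y\subset Z$ be the locus where all entries of negative weight vanish. For $V\in Z_y$, let $\operatorname{gr}V\in Z_y$ be its limit under the flow of $(\xi,y)$. This module is obtained by erasing the entries of positive weight. Its self-extension groups are graded by weight.

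\begin{definition}
The vector $y$ is \emph{admissible} if a general point of $Z$ has a $G$-conjugate $V\in Z_y$ such that $\End(\operatorname{gr}V)$ has no negative weights. We write $\cD$ for the set of admissible vectors.
\end{definition}

Admissibility depends only on the signs of the $w_{eij}$ and of the $y_{ai}-y_{aj}$. There are finitely many sign patterns, and for each of them the condition on the point of $Z$ is constructible. We can therefore test admissibility at a single general smooth point $V\in Z$, which we now fix. We also require that none of a finite set of $T\times G$-homogeneous generators of $\cR$ vanishes at $V$. Finally we require that an irreducible component $U$ of any $Z_y$ contains a conjugate of $V$ only if $GU$ is dense in $Z$.

\begin{theorem}\label{weights}
Suppose that $V\in Z_y$, and that $X=\operatorname{gr}V$ has no endomorphisms of negative weight. Then all weights of $\Ext^\bullet_A(X,X)$ lie in $[0,2]$.
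\end{theorem}

The proof is commutative algebra and can be found in appendix \ref{appendix}. Since $\phi(2-t)=-\phi(t)$, we have
$$6f(y)=-\sum_i(-1)^i\sum_{w\in C^i(X,X)}\phi(w)=-\sum_i(-1)^i\sum_{w\in\Ext^i(X,X)}\phi(w),$$
where $w$ runs over the weights with multiplicity. The same holds with $b$ in place of $\phi$. So theorem \ref{weights} gives $f=f_b$ on $\cD$, and by (\ref{fb})
\begin{equation}\label{quadratic}
L_D(\rho,y)=\langle P,D\rangle-\tfrac12\Omega(P,P),\qquad P=\rho\,(1,Y),\quad y\in\cD .
\end{equation}

If all $n_a=1$, then $\cD$ is the usual polytope. Indeed, endomorphisms have weight zero. Every arrow is non-zero in the torsion-free $S$-module $A$, and hence on $V$. So $\cD$ is given by $w_e\ge0$. At its interior points $\Ext^1(X,X)=C^1(X,X)$, so theorem \ref{weights} gives $w_e\le2$ as well.

\subsection{Prescribing the traces}
The next lemma minimizes a norm over filtrations, in the manner of Kempf \cite{Kempf}.

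\begin{lemma}\label{lift}
The traces of the admissible vectors form the set
$$\mathcal P=\{Y:(1,Y)\in\Sigma^\vee\},$$
and the map $\cD\to\mathcal P$ has a continuous section.
\end{lemma}

\begin{proof}
A basis of $V$ and a vector $y$ define a real filtration of each $V_a$, whose step $u$ is spanned by the basis vectors with $y_{ai}\ge u$. For a real cocharacter $\xi'$ of $T$, call the filtration \emph{$\xi'$-compatible} if every non-zero entry of $V$ satisfies $\xi'_e+y_{e^+i}-y_{e^-j}\ge0$. This condition does not depend on the adapted basis.

The pairs $(\xi',Y)$ arising from compatible filtrations form a finite union $\mathcal K$ of rational polyhedral cones. Two filtrations have a common adapted basis, in which they can be added, so $\mathcal K$ is convex. By the Hilbert--Mumford criterion \cite[Proposition 2.5]{King}, a character of $T\times G$ is non-negative on $\mathcal K$ if and only if a positive multiple of it is the weight of a semi-invariant not vanishing at $V$. By the choice of $V$, it follows that $\mathcal K$ is dual to the cone of $T\times G$-weights of $\cR$. Setting $\xi'=\xi$, we see that the traces of the $\xi$-compatible filtrations form exactly $\mathcal P$. In particular admissible vectors have their traces in $\mathcal P$.

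Fix $Y\in\mathcal P$. The vectors $y$ of $\xi$-compatible filtrations with trace $Y$ form a non-empty closed set. Choose one that minimizes $\|y\|^2=\sum y_{ai}^2$. Suppose that $X=\operatorname{gr}V$ has an endomorphism $g\ne0$ of weight $w<0$. Choose a homogeneous basis adapted to both $\ker g$ and $\operatorname{im}g$. On this basis define
$$y'=\mathbf 1_{\ker g}+\mathbf 1_{\operatorname{im}g}-1 .$$
Both subspaces are submodules of $X$, so $y+\epsilon y'$ is $\xi$-compatible for small $\epsilon>0$. The traces of $y'$ vanish by the rank-nullity theorem. Finally, $g$ maps $X/\ker g$ isomorphically to $\operatorname{im}g$ with a shift by $w$, so $\sum y_{ai}y'_{ai}=w\operatorname{rank}g<0$. This contradicts minimality. Hence $y$ is admissible.

Averaging two filtrations in a common basis shows that the minimizer is unique once we order $y_{a1}\ge y_{a2}\ge\cdots$. It also shows that the minimum value is a convex function of $Y$. This function is lower semicontinuous because the compatible vectors form a closed set. It is upper semicontinuous because it is convex on a polyhedron \cite[Theorem 10.2]{Rock}. Continuity of the minimum value and uniqueness imply that the minimizer is continuous in $Y$.
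\end{proof}

\section{Free energy and operator counting}\label{proof}
For each element of a homogeneous basis of the chiral ring, with R-charge $R$ and monopole charge $m$, place a mass $l^{-4}$ at $(R/l,m/l)$. For a non-zero homogeneous $s\in\cR$, do the same for $\bigoplus_m(\cR/s\cR)_{\theta(m)}$, with masses $l^{-3}$. We write $\nu(r,m)$ and $\nu_s(r,m)$ for the densities of the limits of these measures as $l\to\infty$. Their existence is part of the theorem below.

For equal ranks one can take $s$ to be an arrow $e$. Then $\nu$ and $\nu_s$ are the functions $\partial_r\partial_m\psi$ and $\partial_r\partial_m\psi_{X_e}$ of \cite{GHP2}, and (\ref{GHP}) below is the conjecture \cite[(1.4)]{GHP2}.

\begin{theorem}\label{main}
Assume {\rm(A1)--(A4)} and {\rm(\ref{positive})}. For each $\mu>0$ there is a bounded open interval $I\ni0$ with the following properties.
\begin{enumerate}
\item[(a)] For every $x$, the function $L_{D(x)}$ has a saddle point $(\rho(x),y(x))$ on $[0,\infty)\times\cD$. Outside $\overline I$ every saddle point has $\rho=0$. On $I$ every saddle point has $\rho>0$ and
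$$\rho(x)\,(1,Y(x))=\nabla J(D(x)),$$
and $y(x)$ can be chosen to be continuous there.
\item[(b)] On $I$ the equations of motion hold. That is, $\partial_\rho L=0$, and $L$ is stationary under every variation of $y$ that preserves those of the equalities $w_{eij}=0$ and $y_{ai}=y_{aj}$ which hold at $y(x)$.
\item[(c)] The densities $\nu$ and $\nu_s$ exist. For $r>0$ and $m=rx/\mu$ with $x\notin\partial I$,
\begin{equation}\label{GHP}
\frac{\partial\nu}{\partial r}=\frac r\mu\,\rho(x),\qquad
\nu_s=\frac r\mu\,\rho(x)\,\big\langle(1,Y(x)),\deg s\big\rangle .
\end{equation}
\item[(d)] There is exactly one $\mu$ with $\int\rho=1$. For this value,
$$\cF[\rho,y]=\frac{4\pi}3\mu N^{3/2}=N^{3/2}\sqrt{\frac{2\pi^6}{27\Vol}} .$$
\end{enumerate}
\end{theorem}

\begin{proof}
Let $I=\{x:D(x)\in\Sigma^\circ\}$. Since $(1,0)\in\Sigma^\circ$ and (\ref{positive}) holds, this is a bounded interval around $0$, and $D(x)\notin\Sigma$ for $x\notin\overline I$.

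(a) Let $D\in\Sigma^\circ$. The gradient $P=\nabla J(D)$ is a non-zero element of $\Sigma^\vee$, so $P=\rho\,(1,Y)$ with $\rho>0$ and $Y\in\mathcal P$. Lift $Y$ to $y\in\cD$ by the section of lemma \ref{lift}. For $y'\in\cD$ put $P'=\rho\,(1,Y')\in\Sigma^\vee$. By (\ref{quadratic}) and theorem \ref{zariski},
$$L_D(\rho,y')-L_D(\rho,y)=\langle P',D-\Omega(P)\rangle-\tfrac12\Omega(P'-P,P'-P).$$
The first term is non-negative. By lemma \ref{diagonal}(c), the second is positive unless $P'=P$. In the other variable we have
$$L_D(\tau\rho,y)=(2\tau-\tau^2)J(D),$$
which has a strict maximum at $\tau=1$. So $(\rho,y)$ is a saddle point, with value $J(D)$. If $(\rho',y')$ is another one, then $(\rho',y)$ and $(\rho,y')$ are saddle points too. The two strict inequalities then give $\rho'=\rho$ and $P'=P$.

Now let $D\notin\Sigma^\circ$. Some $y\in\cD$ has $\langle(1,Y),D\rangle\le0$, with strict inequality if $D\notin\Sigma$. Since $f(y)\ge0$ by theorem \ref{zariski}, the pair $(0,y)$ is a saddle point, with value $0=J(D)$. If $D\notin\Sigma$, then $0$ is the only maximum of $L_D(\cdot,y)$, so every saddle point has $\rho=0$.

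(b) A variation $y+\epsilon y'$ of this kind keeps the sign pattern for small $|\epsilon|$, so it stays in $\cD$. Along it $L$ is polynomial by (\ref{quadratic}), and has a minimum at $\epsilon=0$ by (a). The equation in $\rho$ holds because $\rho>0$.

(c) We show that
\begin{equation}\label{densities}
\nu(r,m)=J\big((r,0)+E(m)\big),\qquad\nu_s(r,m)=\big\langle\nabla J\big((r,0)+E(m)\big),\deg s\big\rangle .
\end{equation}
Since $\nabla J$ is homogeneous of degree one, (\ref{GHP}) then follows from (a). We treat $m\ge0$; the other half is the same.

Take a chamber whose closure contains $\theta_+$. We first note that $h_F(E(1))<0$ for all $F$. The points of $F$ are $\theta_+$-semistable, so for some $j>0$ a homogeneous $s'\in\cR_{j\theta_+}$ is not identically zero on $F$. Then $E(1)=\frac1j\deg s'+(h_F(E(1)),0)$, and the claim follows from (\ref{positive}).

By (\ref{lefschetz}), the integral of $e^{-tr-t'm}$ against the first measure is
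$$t^{-3}\,\frac1l\sum_{m\ge0}e^{-t'm/l}\int_{\cM}e^{t\kappa(E(m/l))}\big(1+O(1/l)\big),$$
where the error is an element of $H$ independent of $m$. For $t>0$ and $|t'|/t$ small, this is a Riemann sum for an exponentially decaying function. By (\ref{laplace}) its limit is the Laplace transform of the first function in (\ref{densities}). For positive measures, convergence of Laplace transforms on an open set implies vague convergence.

Write $\deg s=(r_s,\theta_s)$. As $\cR$ is a domain, $(\cR/s\cR)_\theta$ has Hilbert series $\chi_\theta-e^{-tr_s}\chi_{\theta-\theta_s}$. Choose the chamber so that its closure contains $\theta_+$ and $m\theta_+-\theta_s$ for all large $m$. The finitely many remaining summands are torsion $S$-modules, so they contribute nothing in the limit. The computation above now acquires the factor
$$l\,\big(1-e^{-t\kappa(\deg s)/l}\big)\longrightarrow t\,\kappa(\deg s).$$
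The Laplace transform of $\kappa(r,\theta)_+$ in $r$ is $t^{-2}e^{t\kappa(0,\theta)}$. So the limiting density is $\int_{\cM}\kappa((r,0)+E(m))_+\,\kappa(\deg s)$, which is the second function in (\ref{densities}).

(d) By homogeneity $\int J((\mu,0)+E(x))\,dx=c\mu_+^3$ for some $c>0$. As $\rho=\partial_rJ$, we get $\int\rho=3c\mu^2$. The normalization is therefore $c=1/(3\mu^2)$, and
$$\cF=2\pi N^{3/2}(\mu-c\mu^3)=\frac{4\pi}3\mu N^{3/2}.$$
The limit in (\ref{vol}) is the case $t=1$, $t'=0$ of the one computed in (c). Hence
\begin{equation}\label{volmu}
\Vol=\frac{\pi^4}{48}\int_0^\infty e^{-r}c\,r^3\,dr=\frac{\pi^4}{24\mu^2}.
\end{equation}
Eliminating $\mu$ completes the proof.
\end{proof}

\section{Affine $ADE$ quivers}\label{ade}

\subsection{Volumes}
Let $\Gamma\subset SU(2)$ be a non-trivial finite group. Take the double of its McKay graph, with $R_e=\frac12$ and complex moment map $\mu_{\C}$. Add a loop $\Phi_a$ of charge $1$ at each vertex, and put $W=\sum_a\Phi_a\mu_{\C,a}$. Then $A=\Pi[\Phi]$, where $\Pi$ is the preprojective algebra. This is Morita equivalent to $\C[z_1,z_2,z_3]\rtimes\Gamma$, and (A1)--(A4) hold with $n$ the minimal imaginary root. Write the levels as $k_a=\alpha_a\cdot p$, for a non-zero weight $p$ of the finite root system, where $\alpha_0$ is minus the highest root and roots have square $2$. We take $\Delta_\pm=0$.

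The $\mathcal N=3$ theory of \cite{GAH} has the same functional, because the loops contribute zero to $f$. Its moduli space is the hyper-K\"ahler cone $\mu_{\C}^{-1}(\C k)\git G_k$, where $G_k$ is the kernel of $\prod(\det g_a)^{k_a}$. It also has the same volume. Indeed, by \cite[Theorems 1.1, 1.2]{CB} the map $\mu_{\C}$ is flat, with reduced and irreducible zero fibre. So the coordinate rings of $\mu_{\C}^{-1}(\C k)$ and of $Z=\mu_{\C}^{-1}(0)\times\C$ have the same graded $G$-character.

Put $B_p=\sum_{\alpha>0}|\alpha\cdot p|\,\alpha\otimes\alpha$. This is positive definite, because in an irreducible root system the roots not orthogonal to $p$ span.

\begin{theorem}\label{adethm}
For every affine $ADE$ quiver and all non-zero levels with $k\cdot n=0$,
$$\frac{\Vol(S^7)}{\Vol}=|\Gamma|^2\,p\cdot B_p^{-1}p,\qquad
\cF=\frac{\pi\sqrt2}3\,N^{3/2}\,|\Gamma|\sqrt{p\cdot B_p^{-1}p}.$$
\end{theorem}

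\begin{proof}
For each chamber $\cM=\mathcal X\times\C$, where $\mathcal X$ is the minimal resolution of $\C^2/\Gamma$. The factor $\C$ has weight $1$, so $\int_{\cM}=\int_{\mathcal X}$. Integrating (\ref{laplace}) over the two rays through $\pm k$ and using (\ref{volmu}), we get
\begin{equation}\label{inverse}
\frac1{\mu^2}=\frac12\sum_\pm\int_{\mathcal X}\frac1{-\kappa(0,\pm k)},
\end{equation}
where each term is computed in a chamber adjacent to $\pm k$.

Let $v\mapsto[v]\in H$ be the linear map that sends the simple roots to the equivariant classes of the exceptional curves. By \cite[Lemma on degree $0$ invariants, and Theorem 1 at $q=0$]{BG}, with equivariant parameter $\frac12$, we have $\int_{\mathcal X}1=4/|\Gamma|$, $\int_{\mathcal X}[v]=0$ and
$$[v][v']=-\frac{|\Gamma|}4\,v\cdot v'+\frac12\sum_{\alpha>0}(\alpha\cdot v)(\alpha\cdot v')[\alpha].$$

The degrees of $\cL_{\pm k}$ on the exceptional curves are the coordinates of the dominant Weyl conjugate of $p$ or of $-p$ \cite{Kron,CS}. The asserted formula is invariant under the Weyl group and under $p\mapsto-p$, so we may call this dominant vector $p$. Then $-\kappa(0,\pm k)$ and $[p]$ differ by a constant. The constant is zero: the linear term in (\ref{Omega}) vanishes here, so $\int_{\mathcal X}\kappa(0,\theta)=0$ for all $\theta$.

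The product formula now gives
$$[p]\,\big(1-2[B_p^{-1}p]\big)=\frac{|\Gamma|}2\,p\cdot B_p^{-1}p .$$
So both integrals in (\ref{inverse}) equal $8/(|\Gamma|^2\,p\cdot B_p^{-1}p)$. Since $\Vol(S^7)=\pi^4/3$, the result follows from theorem \ref{main}(d).
\end{proof}

\subsection{Comparison}\label{comparison}
In types $D$ and $E$ we can also evaluate $\int_{\mathcal X}[p]^{-1}$ on the fixed locus. Let $p$ be dominant. Let $k_c$ be the level at the trivalent vertex of the finite diagram, and $k_{ij}$ the level at the $j$-th vertex of its $i$-th arm. Let $r_0$ be the coefficient of $\alpha_c$ in $p$, and put $r_{ij}=r_0+\sum_{l\le j}l\,k_{il}$.

The central curve is fixed, with normal weight $1$ and self-intersection $-2$. On it $[p]$ restricts to $r_0-k_c[\mathrm{pt}]$. The $j$-th isolated fixed point on the $i$-th arm has weights $-j$ and $j+1$, and there $[p]$ equals $r_{ij}$. Therefore
\begin{equation}\label{arms}
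\frac1{\mu^2}=\frac2{r_0}+\frac{k_c}{r_0^2}-\sum_{i,j}\frac1{j(j+1)\,r_{ij}} .
\end{equation}
For $\widehat D_n$ this agrees term by term with \cite[(3.5)]{CHJ}, which was proposed there from the solutions with $n\le10$. The $\widehat E_6$ expression recorded in \cite[Appendix C]{CHJ}, for one ordering of the levels, has poles different from those of (\ref{arms}). It is therefore not equal to the volume.

Finally, we show that for unequal ranks the equations of theorem \ref{main}(b) do not by themselves determine $\rho$. Take $\widehat D_4$ with level $-2$ at one outer vertex, $1$ at the centre and $0$ elsewhere. If the two central branches are kept equal, the equations are solved by
$$\rho=\min\big(\tfrac12\mu,\ \tfrac23(\mu-|x|)_+\big),$$
which gives $\mu^{-2}=\frac58$. The saddle point on $\cD$ lets these branches separate. By (\ref{arms}) it has $\mu^{-2}=\frac12$, in agreement with \cite[(3.2)]{CHJ}.

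\appendix
\section{Proof of theorem \ref{weights}}\label{appendix}
We first bound the fibre $Z_0$ of $Z\to\Spec S$ over the vertex $\mathfrak m$.

\begin{lemma}\label{null}
$Z_0$ has codimension at least two in $Z$.
\end{lemma}

\begin{proof}
If $S$ is regular, then $Q$ has one vertex and $Z=\C^3$. Suppose that it is not. By lemma \ref{diagonal}(b), $\Spec S$ has a crepant resolution with no divisor over $\mathfrak m$. By \cite[5.30, 5.35]{KM}, the quotient $\overline S=\widehat S/z$ of the completion by a general $z\in\mathfrak m$ is then a Du Val singularity.

The module $M=\bigoplus M_a$ is a summand of $A$, so it is Cohen--Macaulay. Put $\overline M=\widehat M/z$. The map $\widehat A/z\to\End_{\overline S}(\overline M)$ is a map of reflexive $\overline S$-modules. It is bijective on the punctured spectrum, where $M$ is locally free, and hence it is bijective. By the McKay correspondence \cite{Aus,RVdB}, $\widehat A/z$ is therefore Morita equivalent to $\varepsilon\widehat\Pi\varepsilon$, where $\widehat\Pi$ is a completed affine preprojective algebra and $\varepsilon$ is an idempotent.

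The functor $\widehat\Pi\varepsilon\otimes_{\varepsilon\widehat\Pi\varepsilon}-$ is fully faithful. The points of $Z_0$ are modules over $A/\mathfrak mA$, so it sends them to finite-dimensional nilpotent $\Pi$-modules. On a dense open subset $Z'$ of a component of $Z_0$, it is given by a morphism to the variety $\mathcal N_d$ of nilpotent $\Pi$-modules of some dimension vector $d$. Put $G_d=\prod GL(d_a)$. By \cite[Theorem 12.3]{Lusztig},
$$\dim\mathcal N_d=\sum_{\text{edges }ab}d_ad_b\le\dim G_d .$$
Full faithfulness implies that the fibres of $G_d\times Z'\to\mathcal N_d$ have dimension at most $\dim G$. Hence $\dim Z'\le\dim G=\dim Z-2$.
\end{proof}

\begin{proof}[Proof of theorem \ref{weights}]
Let $U$ be a component of $Z_y$ containing $V$. Let $G_y\subset G$ be the parabolic subgroup of non-negative weights. Then $U$ is stable under $T\times G_y$, so $X\in U$. By the choice of $V$, the map $G\times_{G_y}U\to Z$ is dominant.

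A tangent vector to its fibre at $[1,X]$ is an element of negative weight in the Lie algebra of $G$ that annihilates $X$. By hypothesis such an element is zero. So the map is quasi-finite near $[1,X]$. By lemma \ref{null}, $U\cap Z_0$ has codimension at least two in $U$ near $X$. Note that $X\in Z_0$, since $X$ is fixed by the flow of $(\xi,y)$.

Let $\widetilde U$ be the normalization, and let $\widetilde X$ be a point over $X$. Put $\mathcal B=\C[\widetilde U\times\widetilde U]$, and let $\mathfrak n$ be the ideal of $(\widetilde X,\widetilde X)$. The flow grades $\mathcal B$ in \emph{non-negative} degrees, and $\mathfrak n$ is homogeneous. The two universal modules give a complex $C^\bullet$ of graded free $\mathcal B$-modules, in which a vector of weight $w$ is a generator of degree $-w$.

We claim that $C^\bullet_{\mathfrak n}$ is exact except at $C^3$. By the acyclicity lemma \cite{PS}, it suffices to show that it is exact at every prime $\mathfrak p\subset\mathfrak n$ of depth less than three. Modules with different central characters have no extensions. So we need only consider primes $\mathfrak p$ over the diagonal of $\Spec S$, and we show that these have depth at least three.

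Let $u_1,u_2\in\widetilde U$ be the projections of $\mathfrak p$. Let $\sigma\in\Spec S$ be their common image, and $\delta$ the dimension of its closure. Depth is additive in flat local extensions, so
$$\operatorname{depth}\mathcal B_{\mathfrak p}=\operatorname{depth}\cO_{u_1}+\operatorname{depth}\cO_{u_2}+\operatorname{depth}\big(\C(u_1)\otimes\C(u_2)\big)_{\mathfrak p}.$$
The last ring is flat over the local ring of $\C(\sigma)\otimes\C(\sigma)$ at the diagonal, which is regular of dimension $\delta$. So its depth is at least $\delta$, and this settles the case $\delta=3$. If $\delta$ is $1$ or $2$, the $u_i$ are not generic, so each contributes at least one. If $\delta=0$, then $\sigma=\mathfrak m$. The $u_i$ then have codimension at least two, and each contributes at least two by normality. This proves the claim.

After inverting an element of degree zero outside $\mathfrak n$, we can split off contractible summands from $C^\bullet$. What remains is a graded complex with terms $\Ext^i(X,X)\otimes\mathcal B$, whose differentials have entries in $\mathfrak n$. For $i\le2$ no generator in the $i$-th term is a cycle, since by the claim it would then be a boundary, and would vanish modulo $\mathfrak n$.

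As $\mathcal B$ is non-negatively graded, the differential of a generator of weight $w$ involves only generators of weight at least $w$. So every weight of $\Ext^\bullet(X,X)$ is bounded above by a weight of $\Ext^3(X,X)$. These are at most $2$, by duality and the hypothesis on $\End X$. Thus all weights are at most $2$, and by duality again they are all at least $0$.
\end{proof}

\end{document}
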